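\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cMJ}{\mathcal{MJ}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\config}{(\R^n)^p\setminus\Delta_p}
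\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\jet}{j}
\DeclareMathOperator{\mj}{mj}
\DeclarePairedDelimiter{\norm}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Norm}{\lVert}{\rVert}

\title{A short proof of the finiteness of moments\\ for zeros of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ancona--Letendre and Gass--Stecconi proved that the volume of the zero set of a $\cC^p$ Gaussian field with non-degenerate $(p-1)$-jets has, locally, a finite $p$-th moment. We give a short proof, in every dimension and codimension, that uses neither the Kac--Rice formula nor a compactification of the configuration space. We bound the moment by the volume of a bounded piece of one fixed algebraic set, through a Lipschitz change of variables. The argument also applies to critical points and to holomorphic fields. Separately, we shorten the construction of the multijet bundles of Ancona and Letendre.
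\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits two theorems of Ancona and Letendre~\cite{AL}. One is a criterion for the volume of the zero set of a Gaussian field to have a finite moment of order $p$. The other asserts the existence of multijet bundles, and is the tool with which they obtain the first. Our main purpose is to give a direct proof of the moment criterion, in which multijets play no role. We then give a brief proof of the second theorem as well.

\subsection{Finiteness of moments for zeros of Gaussian fields}

Let $M$ be a Riemannian manifold of dimension $n\geq 1$ without boundary, and let $E\to M$ be a smooth vector bundle of rank $r$, with $1\leq r\leq n$. A \emph{centered Gaussian field} with values in $E$ is a random section $s$ whose values at any finite family of points form a centered Gaussian vector. We write $\nu$ for the restriction to $s^{-1}(0)$ of the $(n-r)$-dimensional Hausdorff measure of~$M$, and $\langle\nu,\phi\rangle=\int\phi\dx\nu$. Thus $\nu$ counts the zeros of $s$ when $r=n$, and it is the Riemannian volume of the zero set wherever $s$ vanishes transversally.

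\begin{dfn}[Non-degeneracy]
A $\cC^k$ centered Gaussian field $s$ is \emph{$k$-non-degenerate} if its $k$-jet at each point is a non-degenerate Gaussian vector. In a chart and a trivialization, where $s$ becomes a map $f$ to $\R^r$, this means that $(\partial^\alpha f(x))_{\norm{\alpha}\leq k}$ has a density for every $x$.
\end{dfn}

\begin{thm}[Finiteness of moments]
\label{thm:main}
Let $p\geq 1$ and let $s$ be a centered Gaussian field with values in $E$, almost surely of class $\cC^p$ and $(p-1)$-non-degenerate. Then $\E\left[\norm{\langle\nu,\phi\rangle}^p\right]<+\infty$ for every compactly supported $\phi\in L^\infty(M)$.
\end{thm}

This is~\cite[Thm.~1.9]{AL}. It contains~\cite[Thm.~1.6]{AL}, which is the case of a field from an open subset of $\R^n$ to $\R^r$. For earlier results, see~\cite[Chap.~3]{AW} when $n=1$ and~\cite{AAD} when $r=1$.

We know of two proofs in the general case; both are presented in Nicolaescu's notes~\cite{Nic}. They rely on the Kac--Rice formula, whose density for $p$-tuples of zeros is singular where points collide. Ancona and Letendre remove the singularity: they use Hironaka's theorem to compactify the space of configurations, and apply the formula to a non-degenerate Gaussian section over the new space. Independently, Gass and Stecconi~\cite{GS} write the density as a universal singular factor times a factor depending on the field. They bound the latter from above for the given field, and from below for a Gaussian polynomial, whose number of zeros is controlled by B\'ezout's theorem.

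Our proof does not involve this density. Let $V$ be the space of polynomial maps $\R^n\to\R^r$ of degree less than $p$, and consider the algebraic set
\begin{equation}
\label{eq:I}
I=\left\{(x_1,\dots,x_p,Q)\in(\R^n)^p\times V \ \middle|\ Q(x_1)=\dots=Q(x_p)=0\right\}.
\end{equation}
Locally, the field can be written as $h+L\xi$, where $\xi\in V$ is its Taylor polynomial at one point, $L$ is deterministic and linear, and $h$ is independent of $\xi$. Fix $h$, and let $\Gamma$ be the set of $(x_1,\dots,x_p,\xi)$ such that $h+L\xi$ vanishes at all the $x_i$. The slice of $\Gamma$ at $\xi$ is the $p$-th Cartesian power of the zero set, so the volume of $\Gamma$ controls the $p$-th moment. The key observation is that \emph{$\Gamma$ is a Lipschitz image of $I$}. Now $I$ is singular, but its volume is locally finite, and nothing more is needed. In particular, the proof uses no transversality lemma, no factorial moment and no estimate of a conditioned Jacobian. In exchange, it only gives an upper bound, not a formula.

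Several ingredients come from earlier work. Kergin interpolation was brought to this problem in~\cite{GS} and~\cite{AL}, and B\'ezout's theorem in~\cite{GS}. Away from the diagonal, $I$ is the bundle of kernels of evaluation maps studied in~\cite{AL}. Averaging over an incidence variety is a classical method, see Shub and Smale~\cite{SS}, and Stecconi~\cite{Ste} used the volume growth of semialgebraic sets to bound first moments. Our contribution is the Lipschitz comparison between $\Gamma$ and $I$ in Proposition~\ref{prop:key}, which replaces the analysis near the diagonal.

\subsection{Critical points and holomorphic fields}

Replacing $V$ by a suitable subspace gives the following two variants.

\begin{thm}[Finiteness of moments for critical points]
\label{thm:crit}
Let $p\geq1$ and let $u:M\to\R$ be a $\cC^{p+1}$ and $p$-non-degenerate centered Gaussian field. The number of critical points of $u$ in any compact set has a finite $p$-th moment.
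\end{thm}

\begin{thm}[Finiteness of moments for holomorphic fields]
\label{thm:holo}
Let $M$ be a complex manifold of dimension $n$ with a Riemannian metric, and let $s$ be a centered complex Gaussian holomorphic section of a holomorphic bundle of rank $r\leq n$. Let $p \geq 1$. If the holomorphic $(p-1)$-jet of $s$ is non-degenerate at each point, then the $(2n-2r)$-dimensional volume of $s^{-1}(0)$ in any compact set has a finite $p$-th moment.
\end{thm}

Theorem~\ref{thm:crit} is due to~\cite{GS}; it appears in~\cite[Thm.~1.10]{AL} with stronger hypotheses. Theorem~\ref{thm:holo} is proved in both papers.

\subsection{Multijet bundles}

Let $\Delta_p\subset(\R^n)^p$ be the set of tuples in which some point is repeated. We write $\jet_k(f,y)\in\cJ_k(\R^n,U)_y$ for the $k$-jet at $y$ of a map $f:\R^n\to U$. The next statement is~\cite[Thm.~1.1]{AL}.

\begin{thm}[Existence of multijet bundles]
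\label{thm:multijet}
Let $n,p\geq 1$ and let $U$ be a real vector space of dimension $r\geq1$. There are a smooth $np$-dimensional manifold $C_p[\R^n]$ without boundary, a smooth proper surjection $\pi:C_p[\R^n]\to(\R^n)^p$, a smooth vector bundle $\cMJ_p(\R^n,U)\to C_p[\R^n]$ of rank $rp$ and linear surjections $\mj_p(\cdot,z):\cC^{p-1}(\R^n,U)\to\cMJ_p(\R^n,U)_z$, for $z \in C_p[\R^n]$, such that:
\begin{enumerate}
\item\label{it:pi} the preimage of $\config$ is dense, and $\pi$ maps it diffeomorphically onto $\config$;
\item\label{it:reg} if $f$ is $\cC^{p-1+l}$, then $\mj_p(f,\cdot)$ is a $\cC^l$ section;
\item\label{it:ev} if $\pi(z)=(x_1,\dots,x_p)\notin\Delta_p$, then $\mj_p(f,z)=0$ exactly when $f(x_1)=\dots=f(x_p)=0$;
\item\label{it:loc} if $\pi(z)$ consists of distinct points $y_1,\dots,y_q$ with multiplicities $k_1+1,\dots,k_q+1$, there is a linear surjection $\Theta_z:\prod_j\cJ_{k_j}(\R^n,U)_{y_j}\to\cMJ_p(\R^n,U)_z$ satisfying, for all $f\in\cC^{p-1}(\R^n,U)$, $\mj_p(f,z)=\Theta_z\left(\jet_{k_1}(f,y_1),\dots,\jet_{k_q}(f,y_q)\right)$.
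\end{enumerate}
\end{thm}

For this theorem, and only for this one, we still rely on Hironaka's work, and we keep the definition of $\mj_p$ from~\cite{AL}. The gain is in Condition~\ref{it:loc}. In~\cite{AL} it is obtained from an auxiliary bundle for each subset of $\{1,\dots,p\}$ and a splitting lemma. We deduce it from Condition~\ref{it:ev} by continuity, so that a single ideal has to be blown up.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes notation and states three classical facts. Section~\ref{sec:kergin} proves what we need about Kergin interpolation. Section~\ref{sec:incidence} contains the geometric argument, and Section~\ref{sec:gauss} deduces Theorem~\ref{thm:main} from it. The remaining sections are not needed for that proof: Section~\ref{sec:variants} treats Theorems~\ref{thm:crit} and~\ref{thm:holo}, and Section~\ref{sec:multijet} treats Theorem~\ref{thm:multijet}.

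\section{Notation and classical tools}
\label{sec:notation}

We write $\R_{p-1}[X]$ for the polynomials of degree less than $p$ in $n$ variables, and $\cH^k$ for the $k$-dimensional Hausdorff measure. We equip $V=\R_{p-1}[X]^r$ with a Euclidean norm $\norm{\cdot}$ and the corresponding Lebesgue measure, and we set
\[
d=\dim V,\qquad m=n-r,\qquad \ell=d+pm.
\]
The letter $B$ stands for a closed ball in $\R^n$, and $\Norm{\cdot}$ for the norm of the Banach space $\cC^p(B,\R^r)$. For $f$ in this space, $Z(f)=\{x\in B\mid f(x)=0\}$. Constants denoted by $C$ may change from line to line. Besides the area formula, we use the following results.

\paragraph{The coarea inequality.} Let $k,t\geq 0$, let $A\subset\R^N\times\R^{N'}$ and let $A_y=\{x\mid(x,y)\in A\}$. Then
\begin{equation}
\label{eq:coarea}
\int^*_{\R^{N'}}\cH^k(A_y)\dx\cH^t(y)\leq c_{k,t}\,\cH^{k+t}(A),
\end{equation}
where $\int^*$ is the upper integral; see~\cite[2.10.25]{Fed} or~\cite[Thm.~1.1]{EH}. Taking $A=Z^j\times Z$ for $j=1,\dots,p-1$, we get, for every compact $Z\subset\R^n$,
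\begin{equation}
\label{eq:product}
\cH^m(Z)^p\leq C\,\cH^{pm}(Z^p).
\end{equation}

\paragraph{B\'ezout's inequality.} A system of $q$ real polynomial equations of degree at most $p$ in $q$ unknowns has at most $p^q$ solutions at which its Jacobian matrix is invertible~\cite[Lem.~11.5.1]{BCR}.

\paragraph{Fernique's theorem.} The norm of a Gaussian vector in a separable Banach space has finite moments of all orders~\cite[Sect.~2.8]{Bog}. This applies to a $\cC^p$ Gaussian field restricted to $B$.

\begin{rem}[Measurability]
\label{rem:meas}
For a compact set $F\subset B$, the map $f\mapsto\cH^m(Z(f)\cap F)$ is Borel. Indeed, an open cover of $Z(f)\cap F$ still covers this set after a uniformly small change of $f$. So the $\delta$-approximations of $\cH^m(Z(f)\cap F)$ defined by open covers are upper semicontinuous in $f$. The same holds for a Riemannian distance. Once $\nu$ is known to be almost surely locally finite, the monotone class theorem shows that $\langle\nu,\phi\rangle$ is measurable for bounded Borel $\phi$ with compact support.
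\end{rem}

\section{Divided differences and Kergin interpolation}
\label{sec:kergin}

This section recalls the interpolation of Kergin~\cite{Ker}, in the form given by Micchelli and Milman~\cite{MM}. The few properties that we need are quick to prove, so we include the proof.

\begin{dfn}[Kergin polynomial]
Let $f\in\cC^{p-1}(B,\R^r)$ and $\ux=(x_1,\dots,x_p)\in B^p$. We set $f[x_1]=f(x_1)$ and, for $2\leq k\leq p$, we define a symmetric $(k-1)$-linear map by
\[
f[x_1,\dots,x_k]=\int_{1\geq t_1\geq\dots\geq t_{k-1}\geq0}D^{k-1}f\Big(x_1+\sum_{j=1}^{k-1}t_j(x_{j+1}-x_j)\Big)\dx t_1\cdots\mathrm{d}t_{k-1}.
\]
The \emph{Kergin polynomial} of $f$ at $\ux$ is
\begin{equation}
\label{eq:K}
K_{\ux}f=\sum_{k=1}^pf[x_1,\dots,x_k](X-x_1,\dots,X-x_{k-1})\in V.
\end{equation}
\end{dfn}

\begin{lem}[Properties of the Kergin polynomial]
\label{lem:K}
The linear maps $K_{\ux}$ satisfy the following.
\begin{enumerate}
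\item\label{K:interp} The polynomial $K_{\ux}f$ agrees with $f$ at $x_1,\dots,x_p$. It equals $f$ if $f\in V$.
\item\label{K:taylor} If $\ua=(a,\dots,a)$, then $K_{\ua}f$ is the Taylor polynomial of order $p-1$ of $f$ at $a$.
\item\label{K:lip} If $f$ is $\cC^{p-1+l}$, then $\ux\mapsto K_{\ux}f$ is $\cC^l$. If $f$ is $\cC^p$, the supremum and the Lipschitz constant of this map on $B^p$ are at most $C\Norm{f}$, with $C$ independent of $f$.
\item\label{K:onto} For distinct points $y_1,\dots,y_k\in\R^n$ with $k\leq p$, the map $Q\mapsto(Q(y_j))_{j\leq k}$ sends $V$ onto $(\R^r)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in B$ and $1\leq k<p$. Integrating in the last variable $t_k$ gives
\[
f[x_1,\dots,x_k,y](y-x_k,\,\cdot\,)=f[x_1,\dots,x_{k-1},y]-f[x_1,\dots,x_k].
\]
By induction on $i\in\{1,\dots,p\}$, we obtain Newton's formula
\[
f(y)=\sum_{k=1}^{i-1}f[x_1,\dots,x_k](y-x_1,\dots,y-x_{k-1})+f[x_1,\dots,x_{i-1},y](y-x_1,\dots,y-x_{i-1}).
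\]
For $y=x_i$ the right-hand side is $K_{\ux}f(x_i)$, since the terms of~\eqref{eq:K} with $k>i$ vanish at $x_i$. If $f\in V$, then $D^{p-1}f$ is constant, and the formula with $i=p$ reads $f=K_{\ux}f$. This proves~\ref{K:interp}.

Item~\ref{K:taylor} holds because the domain of integration has volume $1/(k-1)!$, and Item~\ref{K:lip} follows by differentiating under the integral. For~\ref{K:onto}, take a smooth $f$ with the prescribed values and apply~\ref{K:interp} at $\ux=(y_1,\dots,y_k,y_k,\dots,y_k)$, in a ball containing these points.
\end{proof}

\section{The incidence set and its Lipschitz images}
\label{sec:incidence}

There is no randomness in this section. We first check that the set $I$ of Equation~\eqref{eq:I} has locally finite volume, by the usual argument for algebraic sets. We then transfer this bound to families of $\cC^p$ maps.

\begin{lem}[Volume of the incidence set]
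\label{lem:volume}
Every bounded subset of $I$ has finite $\cH^\ell$-measure.
\end{lem}

\begin{proof}
For $1\leq k\leq p$, let $I_k$ be the set of $(\uy,Q)\in\left((\R^n)^k\setminus\Delta_k\right)\times V$ such that $Q(y_j)=0$ for all $j$. These are $kr$ polynomial equations of degree at most $p$ in $(\uy,Q)$. Their differentials are independent by Lemma~\ref{lem:K}.\ref{K:onto}. Hence $I_k$ is a submanifold of $\R^{kn+d}$ of dimension $\ell_k=d+km\leq\ell$. The set $I$ is a finite union of images of the $I_k$ under linear injections, which repeat and permute the $y_j$. So it suffices to show that $\cH^{\ell_k}(I_k\cap T)<+\infty$ for each cube $T=[-R,R]^{kn+d}$.

For each set $S$ of $\ell_k$ coordinates, let $J_S\geq0$ be the Jacobian of the projection $I_k\to\R^S$. The Cauchy--Binet formula gives $\sum_SJ_S^2=1$, hence $\sum_SJ_S\geq1$. The points of a fiber of this projection at which $J_S>0$ are non-degenerate solutions of our $kr$ equations in the $kr$ other coordinates. By B\'ezout's inequality there are at most $p^{kr}$ of them. The area formula then yields
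\[
\cH^{\ell_k}(I_k\cap T)\leq\sum_S\int_{I_k\cap T}J_S\dx\cH^{\ell_k}\leq\sum_Sp^{kr}(2R)^{\ell_k}<+\infty.\qedhere
\]
\end{proof}

\begin{prop}[Zeros in a finite-dimensional family]
\label{prop:key}
Let $L:V\to\cC^p(B,\R^r)$ be a linear map such that $A_{\ux}=K_{\ux}L:V\to V$ is invertible for all $\ux\in B^p$. There exists $C$ such that, for all $R>0$ and all $h\in\cC^p(B,\R^r)$ with $\Norm{h}\leq R$,
\[
\int_{\norm{\xi}\leq R}\cH^m\big(Z(h+L\xi)\big)^p\dx\xi\leq CR^d.
\]
\end{prop}

\begin{proof}
Dividing $h$ and $\xi$ by $R$ does not change the zero set, so we may assume that $R=1$. Let
\[
\Gamma=\left\{(\ux,\xi)\in B^p\times V\ \middle|\ \norm{\xi}\leq1\text{ and }\ux\in Z(h+L\xi)^p\right\}.
\]
If $(\ux,\xi)\in\Gamma$, then the polynomial $Q=K_{\ux}(h+L\xi)=K_{\ux}h+A_{\ux}\xi$ vanishes at $x_1,\dots,x_p$ by Lemma~\ref{lem:K}.\ref{K:interp}. By Lemma~\ref{lem:K}.\ref{K:lip}, it satisfies $\norm{Q}\leq\rho$ for some $\rho$ independent of $h$, $\ux$ and $\xi$. Solving for $\xi$, we see that
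\[
\Gamma\subset\Psi(I\cap T),\quad\text{where}\quad T=B^p\times\{\norm{Q}\leq\rho\}\quad\text{and}\quad\Psi(\ux,Q)=\left(\ux,\,A_{\ux}^{-1}(Q-K_{\ux}h)\right).
\]
The map $\ux\mapsto A_{\ux}$ is Lipschitz with invertible values on a compact set, so $\ux\mapsto A_{\ux}^{-1}$ is bounded and Lipschitz. By Lemma~\ref{lem:K}.\ref{K:lip} again, $\Psi$ is $\Lambda$-Lipschitz on $T$, with $\Lambda$ independent of $h$. Using~\eqref{eq:product} and then~\eqref{eq:coarea}, we get
\[
\int_{\norm{\xi}\leq1}\cH^m\big(Z(h+L\xi)\big)^p\dx\xi\leq C\int^*_V\cH^{pm}(\Gamma_\xi)\dx\xi\leq C\,\cH^\ell(\Gamma)\leq C\Lambda^\ell\,\cH^\ell(I\cap T).
\]
The last quantity does not depend on $h$, and it is finite by Lemma~\ref{lem:volume}.
\end{proof}

\section{Application to zeros of Gaussian fields}
\label{sec:gauss}

We now show that a non-degenerate Gaussian field is locally a random member of a family as in Proposition~\ref{prop:key}. This gives a local statement, from which Theorem~\ref{thm:main} follows by covering.

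\begin{thm}[Finiteness of moments, local version]
\label{thm:local}
Let $f$ be a $\cC^p$ centered Gaussian field with values in $\R^r$, defined near $a\in\R^n$, whose $(p-1)$-jet at $a$ is non-degenerate. There is a closed ball $B$ of positive radius centered at $a$ such that $\E\left[\cH^m(f^{-1}(0)\cap B)^p\right]<+\infty$.
\end{thm}

\begin{proof}
Start with any closed ball $B$ centered at $a$ inside the domain of $f$, and let $\ua=(a,\dots,a)$.

\paragraph{Step 1: Gaussian regression.}
By Lemma~\ref{lem:K}.\ref{K:taylor}, the vector $\xi=K_{\ua}f$ is a non-degenerate Gaussian in $V$. Hence $\xi=\sum_j\xi_jP_j$ for some basis $(P_j)$ of $V$ and independent standard Gaussians $\xi_j$. Define a linear map $L:V\to\cC^p(B,\R^r)$ by $LP_j=\E[\xi_jf]$; this Bochner integral exists by Fernique's theorem. The field $h=f-L\xi$ is jointly Gaussian with $\xi$, and $\E[\xi_jh]=0$ for all $j$. So $h$ is independent of $\xi$.

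We have $K_{\ua}LP_j=\E[\xi_j\xi]=P_j$, that is, $K_{\ua}L=\Id$. By continuity, after shrinking $B$, the map $K_{\ux}L$ is invertible for all $\ux\in B^p$. Thus Proposition~\ref{prop:key} applies to $L$.

\paragraph{Step 2: Integration.}
The density of $\xi$ is at most $C\sum_{j\geq0}2^{-j(d+1)}\mathbf{1}_{\{\norm{\xi}\leq2^j\}}$. We condition on~$h$ and apply Proposition~\ref{prop:key} to the $j$-th term, with $R=2^j(1+\Norm{h})$. This gives
\[
\E\left[\cH^m(Z(f))^p\,\middle|\,h\right]\leq C\sum_{j\geq0}2^{-j(d+1)}\,2^{jd}(1+\Norm{h})^d=2C(1+\Norm{h})^d.
\]
The right-hand side has finite expectation by Fernique's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Around each point of $M$, choose a chart and a trivialization of $E$. In them, $s$ becomes a field $f$ to which Theorem~\ref{thm:local} applies, and we obtain a ball $B$. On $B$ the Riemannian and Euclidean distances are comparable, so $\nu(B)\leq C\,\cH^m(f^{-1}(0)\cap B)$ with $C$ deterministic. Hence $\nu(B)$ has a finite $p$-th moment. Finitely many such balls $B_1,\dots,B_N$ cover the support of $\phi$. Representing $\phi$ by a bounded Borel function, we have $\norm{\langle\nu,\phi\rangle}\leq\sup\norm{\phi}\sum_i\nu(B_i)$, and Minkowski's inequality concludes the proof.
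\end{proof}

\begin{rem}[Choice of a representative]
Changing $\phi$ on a Lebesgue-negligible Borel set $F$ almost surely leaves $\langle\nu,\phi\rangle$ unchanged. To see this, run the argument with $p=1$, so that $\ell=n$ and $I=\R^n\times\{0\}$, and keep only the points of $\Gamma$ with $x_1\in F$. They lie in a Lipschitz image of $(F\cap B)\times\{0\}$, which is $\cH^n$-negligible. By~\eqref{eq:coarea}, we get $\nu(F\cap B)=0$ almost surely.
\end{rem}

\section{Critical points and holomorphic fields}
\label{sec:variants}

In this section we prove Theorems~\ref{thm:crit} and~\ref{thm:holo}. The non-degeneracy of $\xi$ in the whole of $V$ can be relaxed as follows.

\begin{prop}[Fields with constrained jets]
\label{prop:W}
Let $W\subset V$ be a subspace on which evaluation at any $k\leq p$ distinct points is onto $(\R^r)^k$. Let $f$ be a $\cC^p$ centered Gaussian field near a ball $B_0$ centered at $a$. Assume that, almost surely, $K_{\ux}f\in W$ for all $\ux\in B_0^p$, and that $K_{\ua}f$ is non-degenerate in $W$. Then the conclusion of Theorem~\ref{thm:local} holds.
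\end{prop}

\begin{proof}
Replace $V$ by $W$ and $d$ by $\dim W$ in Sections~\ref{sec:incidence} and~\ref{sec:gauss}. Lemma~\ref{lem:volume} only uses the surjectivity of evaluation. The maps $g$ such that $K_{\ux}g\in W$ for all $\ux\in B_0^p$ form a closed subspace of $\cC^p(B_0,\R^r)$. It contains $f$, hence also the $\E[\xi_jf]$ and $h$. So $A_{\ux}$ maps $W$ to $W$ and $K_{\ux}h\in W$, and the proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:local} are unchanged.
\end{proof}

By the covering argument of Section~\ref{sec:gauss}, it remains to exhibit $W$ in local coordinates. Both choices below are those of~\cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $r=n$, $f=\nabla u$ and $W=\{\nabla P\mid P\in\R_p[X]\}$. Let $(e_i)$ be the standard basis of $\R^n$. By~\eqref{eq:K}, the polynomial $\partial_jK_{\ux}(\partial_iu)$ is a sum of integrals of terms $D^ku(\cdot)(e_i,e_j,\dots)$, in which nothing else depends on $i$ or $j$. It is therefore symmetric in $(i,j)$, and so $K_{\ux}(\nabla u)\in W$. This holds for any $\cC^{p+1}$ function. Applied to a function with prescribed gradients at $k\leq p$ points, it shows that evaluation is onto. Finally, $K_{\ua}f$ is the gradient of the Taylor polynomial of order $p$ of $u$ at $a$, which is non-degenerate in $W$.
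\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holo}]
Identify $\C^n$ with $\R^{2n}$ and $\C^r$ with $\R^{2r}$, and take $W=\C_{p-1}[X]^r$. The differentials of a holomorphic map are $\C$-multilinear, so $K_{\ux}f\in W$. Evaluation is onto, since a product of $k-1$ complex affine forms can vanish at $k-1$ given points and not at a further one. The hypothesis on jets says that $K_{\ua}f$ is non-degenerate in $W$.
\end{proof}

\section{Construction of the multijet bundles}
\label{sec:multijet}

We finish with Theorem~\ref{thm:multijet}. We use Hironaka's principalization theorem~\cite{Hir} in the following form~\cite[Thm.~3.21]{Kol}. For every non-zero ideal $\mathfrak{a}$ of real polynomials in $N$ variables, there is a composition of blow-ups of the affine $N$-space, with smooth centers defined over $\R$, which is an isomorphism outside the zero locus of $\mathfrak{a}$ and pulls $\mathfrak{a}$ back to a locally principal ideal. On real points, this is a smooth proper map from an $N$-dimensional manifold without boundary to $\R^N$. The local generators are non-zero regular functions on a smooth irreducible variety, so their real zero sets have empty interior.

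\begin{proof}[Proof of Theorem~\ref{thm:multijet}]
It is enough to treat $U=\R$ and then tensor everything with $U$.

\paragraph{Step 1: The base.}
Let $\mathrm{ev}_{\ux}:\R_{p-1}[X]\to\R^p$ be the evaluation at $\ux$. Let $M_S(\ux)$ be the $p\times p$ minors of its matrix in the basis of monomials, and let $\mathfrak{a}$ be the ideal they generate. By Lemma~\ref{lem:K}.\ref{K:onto}, the real zero set of $\mathfrak{a}$ is $\Delta_p$. Let $\pi:C_p[\R^n]\to(\R^n)^p$ be a principalization of $\mathfrak{a}$. Locally, $M_S\circ\pi=\mu\,m_S$, where $\mu$ is a local generator and the $m_S$ are smooth with no common zero. The set $\pi^{-1}(\Delta_p)$ is locally $\{\mu=0\}$, which gives Condition~\ref{it:pi}. The map $\pi$ is proper with dense image, hence surjective.

\paragraph{Step 2: The bundle.}
Outside $\pi^{-1}(\Delta_p)$, the $m_S(z)$ are Pl\"ucker coordinates of the row space of $\mathrm{ev}_{\pi(z)}$. They never vanish together, and the Grassmannian is a closed submanifold of projective space. So $z\mapsto\ker\mathrm{ev}_{\pi(z)}$ extends to a smooth family $(\cG_z)_{z\in C_p[\R^n]}$ of subspaces of codimension $p$ in $\R_{p-1}[X]$. We set
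\[
\cMJ_p(\R^n,\R)_z=\R_{p-1}[X]/\cG_z\qquad\text{and}\qquad\mj_p(f,z)=K_{\pi(z)}f\bmod\cG_z.
\]
By Lemma~\ref{lem:K}, the map $\mj_p(\cdot,z)$ is surjective, already on polynomials, and Conditions~\ref{it:reg} and~\ref{it:ev} hold.

\paragraph{Step 3: Localness.}
Let $\ux=\pi(z)$ be as in Condition~\ref{it:loc}, and let $f\in\cC^\infty(\R^n)$ satisfy $\jet_{k_j}(f,y_j)=0$ for all $j$. We claim that $\mj_p(f,z)=0$. Let $\fm_y\subset\cC^\infty(\R^n)$ be the ideal generated by the coordinates of $X-y$. By Taylor's formula, $f\in\bigcap_j\fm_{y_j}^{k_j+1}$. These ideals are pairwise comaximal, so their intersection is their product $\fm_{x_1}\cdots\fm_{x_p}$. Thus $f=f_{\ux}$, where
\[
f_{\ux'}=\sum_{\beta\in\{1,\dots,n\}^p}g_\beta\prod_{i=1}^p(X-x'_i)_{\beta_i}
\]
for some fixed smooth functions $g_\beta$. The function $f_{\ux'}$ vanishes at $x'_1,\dots,x'_p$. By Condition~\ref{it:ev}, the continuous section $z'\mapsto\mj_p(f_{\pi(z')},z')$ is zero on a dense set. Hence it is zero at $z$, as claimed.

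Every family of jets at the $y_j$ is realized by a smooth function. So there is a linear map $\Theta_z$ satisfying the identity of Condition~\ref{it:loc} for smooth $f$, and it is surjective by Step~2. Both sides of this identity are continuous for $\cC^{p-1}$ convergence on compact sets. It therefore extends by density to all $f\in\cC^{p-1}(\R^n)$.
\end{proof}

\end{document}
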